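\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Rd}{Rd}
\DeclareMathOperator{\PSAT}{PSAT}
\DeclareMathOperator{\Var}{Var}

\title{A Dichotomy for Probabilistic Satisfiability at Fixed Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Probabilistic satisfiability asks whether some distribution over truth
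assignments meets a list of bounds on probabilities or conditional
probabilities. In applications such as association rules, both the shapes of
the formulas and the thresholds are fixed in advance. We classify the
complexity of all such fragments with non-strict rational bounds. For every set
of rational polytopes of distributions on Boolean tuples, deciding whether
there is a joint distribution with marginals in prescribed polytopes is either
in P or NP-complete. It is in P if the polytopes are preserved by a rounding
that sees only the probabilities of single variables and the parity equations
that hold almost surely. A single algorithm, which alternates linear
programming with Gaussian elimination, solves all these cases. Every other case
is NP-hard even if the constraints need only be met up to a constant tolerance.
The result extends Schaefer's dichotomy from propositional logic to
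probabilistic logic.
\end{abstract}

\section{Introduction}

Knowledge obtained from data seldom consists of laws without exceptions. A
typical statement says that an event has probability at least $\sigma$, or that
it has conditional probability at least $\g$ given another event. The first
question about a collection of such statements is whether any distribution
satisfies them all. This question goes back to Boole, and is the basis of
Nilsson's probabilistic logic \cite{Nilsson}. It is NP-complete, even for some
fragments whose classical versions are easy, such as clauses with two literals
\cite{GKP}. For classical propositional logic, Schaefer's theorem
\cite{Schaefer} tells exactly which fragments are tractable. We prove the
corresponding theorem for probabilistic logic.

Our starting point is the study of partial implications, or association rules,
by Balc\'azar \cite{Balcazar} and by Atserias, Balc\'azar and Piceno
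\cite{ABP}. There, a threshold $\g$ is fixed, and $X\to Y$ means that the
conjunction $Y$ has conditional probability, or \emph{confidence}, at least
$\g$ given the conjunction $X$. The fragment was chosen in view of the tension
between expressiveness and feasibility. Reasoning in it amounts to a linear
program of exponential size, and \cite{ABP} closes by asking whether
exponential time can be avoided, and what happens for measures other than
confidence. Behind both questions lies a general one: for which formulas,
measures and thresholds is probabilistic reasoning feasible?

One lesson of \cite{ABP} is that the value of the threshold matters: an
entailment may start to hold at an irrational critical value. The complexity of
a fragment can behave in the same way.

\begin{exa}\label{exa:golden}
Fix a rational $\g\in(0,1]$. Given a list of clauses with at most three
literals each, we ask for a distribution under which every clause has
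probability at least $\g$. We shall see that this problem is in P if
$\g<(\sqrt5-1)/2$, and NP-complete if $\g>(\sqrt5-1)/2$.
\end{exa}

We therefore make the thresholds part of the fragment. A \emph{language} is any
set of rational polytopes of distributions on Boolean tuples. A constraint says
that the joint distribution of some variables lies in one of these polytopes.
This covers classical formulas, upper and lower bounds on support and
confidence, bounds on other ratios such as the Jaccard index, and comparisons
between probabilities.

The classification is in terms of \emph{roundings}, which are transformations
of distributions that commute with taking marginals. A rounding is
\emph{forgetful} if its output depends only on the probabilities of the single
variables and on the parity equations that hold almost surely. Our main result,
Theorem~\ref{th:main}, says the following.

\begin{enumerate}
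\item If a forgetful rounding preserves the language, then satisfiability is
decidable in polynomial time. The algorithm is the same for all such languages.
\item Otherwise, satisfiability is NP-complete. Moreover, for some
$\varepsilon>0$, it is NP-hard to distinguish satisfiable instances from those
in which every distribution misses some constraint by more than $\varepsilon$.
\end{enumerate}

The same dichotomy follows for entailment of a disjunction of strict
conclusions (Corollary~\ref{cor:entail}). The precise entailment problem of
\cite{ABP} has a single non-strict conclusion, and is not covered; see
Section~\ref{sec:closing}.

The difficulty in the hardness proof is that a language with fixed thresholds
need not express constants, weights, or even equality of two probabilities. We
do not build gadgets from it. Instead, we choose a rounding that makes the
least eigenvalue of a certain Markov chain as large as possible. We then show
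that, if a reduction from 3-colouring failed, its spurious solutions would
yield another optimal rounding, and that optimality forces them to encode
colourings after all. The difficulty on the algorithmic side is that a rounding
may be nonlinear and discontinuous. The key fact there is that \emph{every}
rounding preserves the consistency condition that our algorithm enforces.

\section{Preliminaries and notation}

\subsection{Probabilistic constraints}

For a finite set $U$ of variables, $\Delta(U)$ is the set of probability
distributions on $\{0,1\}^U$, with the total variation distance. If $x$ has
distribution $\mu\in\Delta(U)$ and $\alpha:W\to U$ is any map, then
$\mu^\alpha\in\Delta(W)$ is the distribution of $(x_{\alpha(w)})_{w\in W}$. For
$W\subseteq U$ we write $\mu|_W$ for the marginal. The \emph{frequency}
$p_u(\mu)$ is the probability that $x_u=1$. The set of points of positive
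probability is $\supp\mu$, and its affine hull over $\F_2$ is $\aff\mu$. Thus
$\aff\mu$ is the solution set of the parity equations that hold almost surely
under $\mu$.

A \emph{relation} of arity $r$ is a subset $R\subseteq\Delta([r])$ defined by
finitely many non-strict linear inequalities with rational coefficients. A
\emph{language} $\Gamma$ is a finite or infinite set of relations. An instance
of $\PSAT(\Gamma)$ consists of a finite set $V$ of variables and a list of
constraints $(R_i,\alpha_i)$, where $R_i\in\Gamma$ has arity $r_i$ and
$\alpha_i:[r_i]\to V$. Each $R_i$ is written out as a nonempty list of
inequalities with $2^{r_i}$ coefficients. A \emph{solution} is a
$\mu\in\Delta(V)$ with $\mu^{\alpha_i}\in R_i$ for all $i$. In an
\emph{$\varepsilon$-solution}, each $\mu^{\alpha_i}$ is only required to be
within distance $\varepsilon$ of $R_i$.

The problem is to decide whether a solution exists. It is in NP, since a vertex
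of the polytope of solutions has polynomially many nonzero entries, each of
polynomial bit size \cite{GKP}. Vertices are rational, so it makes no
difference whether we ask for a distribution or for a finite dataset.

\subsection{Roundings}

\begin{defi}
A \emph{rounding} $\Phi$ consists of maps $\Delta(U)\to\Delta(U)$, one for each
finite set $U$, such that $\Phi(\mu^\alpha)=(\Phi\mu)^\alpha$ for all $\mu$ and
$\alpha$. It \emph{preserves} $\Gamma$ if $\Phi(R)\subseteq R$ for all
$R\in\Gamma$. The set of roundings that preserve $\Gamma$ is $\Rd(\Gamma)$.
\end{defi}

No continuity is assumed. The set $\Rd(\Gamma)$ contains the identity and is
closed under composition and convex combinations. By Tychonoff's theorem, it is
compact in the topology of pointwise convergence.

\begin{defi}
A rounding $\Phi$ is \emph{forgetful} if $\Phi\mu=\Phi\mu'$ whenever
$\mu,\mu'\in\Delta(U)$ have the same frequencies and $\aff\mu=\aff\mu'$. It is
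\emph{decoupling} if
\[
\Phi\mu=\Phi\bigl(\mu|_{U\setminus\{u\}}\otimes\mu|_{\{u\}}\bigr)
\]
whenever $x_u$ is not, under $\mu$, a function of the other variables.
\end{defi}

The last condition means that two points of $\supp\mu$ differ only at $u$. Then
no parity equation of $\mu$ involves $u$. Hence every forgetful rounding is
decoupling.

\subsection{Chains}

A \emph{chain} on a finite set $A$ is the distribution $\mu$ of a pair
$(X,X')\in A\times A$ that is symmetric under exchanging $X$ and $X'$. Let
$\pi$ be its marginal. The \emph{states} are the points of $\supp\pi$, and
$\supp\mu$ is a graph on them, possibly with loops. The operator
$Tf(a)=\E[f(X)\mid X'=a]$ is self-adjoint on $L^2(\pi)$. The chain is
\emph{ergodic} if its graph is connected and not bipartite. Equivalently, the
eigenvalue $1$ is simple and $-1$ is not an eigenvalue.

Let $s(\mu)$ be the least $s\geq0$ such that
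\[
\E[f(X)f(X')]+s\,\E[f(X)^2]\geq0\qquad\text{for all }f:A\to\mathbb{R}.
\]
If $s(\mu)>0$, then $-s(\mu)$ is the least eigenvalue of $T$. The function
$\mu\mapsto s(\mu)$ is lower semicontinuous. A chain $\mu$ on $\{0,1\}^U$ is a
distribution on two copies of $U$, so a rounding $\Phi$ can be applied to it,
and $\Phi\mu$ is again a chain.

The eigenvalues of a product of chains are the products of their eigenvalues.
This gives the following.

\begin{fact}\label{fact:product}
Fix $0<s<1$ and a finite list of ergodic chains, each with $s(\mu)\leq s$.
There is $\eta>0$ such that every finite product of chains from the list,
repetitions allowed, has these properties. The eigenvalue $1$ is simple. The
$(-s)$-eigenspace consists of the sums $\sum_t g_t(y_t)$, where $g_t$ lies in
the $(-s)$-eigenspace of the $t$-th factor. All other eigenvalues lie in
$[-s+\eta,1-\eta]$.
\end{fact}

\section{Previous work and some related facts}

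We first place the problem among known classifications. Then we prepare three
tools that are independent of our main definitions of tractability and
hardness.

\subsection{Known classifications}

Particular fragments of probabilistic logic have been shown hard or tractable
in \cite{GKP,Pitowsky,Lukasiewicz,AndersenPretolani}, among other works. The
tractable cases there mostly restrict the graph of the constraints. We know of
no earlier classification by language.

A classical relation $S\subseteq\{0,1\}^r$ corresponds to the polytope of
distributions supported in $S$, so Schaefer's problems are special cases of
ours. His theorem has been extended to all finite domains \cite{Bulatov,Zhuk}
and to valued constraints \cite{CCJK,ThapperZivny,KKR}. Katende \cite{Katende}
transfers the finite-domain dichotomy to a question about local distributions
that depends only on their supports. If constraints have the form
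$\E[f]\leq b$ and the bounds $b$ are part of the input, linear programming
duality connects the problem with valued constraint satisfaction. This does not
classify fixed thresholds. For instance, constraints $\Pr[x\neq y]\geq1/2$ on
pairs of distinct variables are always satisfiable, whereas the associated
optimization problem is Max-Cut.

Several of our ideas have precedents. Roundings are relatives of fractional
polymorphisms. A correspondence between roundings and hardness reductions is
central to \cite{Raghavendra}, and decay of correlations was linked with
tractability in \cite{BCR}. Our algorithm is of the same kind as those of
\cite{BGWZ,CLAP} for promise problems. The use of the least eigenvalue of a
product chain to find a dictator follows \cite{FKN,ADFS}. Permuting three
colours to make local views uniform is the device of \cite{GMW}.

The only hardness result we use is this form of the PCP theorem.

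\begin{thm}[\cite{Petrank}]\label{th:pcp}
There is $\varepsilon_0>0$ such that it is NP-hard to distinguish 3-colourable
graphs from \emph{far} graphs, that is, graphs in which every assignment of
three colours makes at least a fraction $\varepsilon_0$ of the edges
monochromatic.
\end{thm}

\subsection{Rational approximation}

Roundings may produce irrational probabilities, while finite constructions need
rational ones. The next two lemmas let us move between the two.

\begin{lem}\label{lem:rational}
Let $\Gamma$ be finite, let $\D$ be a finite set of distributions, and let
$n\geq1$. There is a map $\mu\mapsto\mu^\circ$, defined on the members of $\D$
and all their images $\mu^\alpha$, such that:
\begin{enumerate}
\item $\mu^\circ$ is a rational distribution within distance $1/n$ of $\mu$,
with the same support;
\item $(\mu^\alpha)^\circ=(\mu^\circ)^\alpha$;
\item if $R\in\Gamma$ and $\mu\in\D\cap R$, then $\mu^\circ\in R$.
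\end{enumerate}
\end{lem}

\begin{proof}
Consider the $\mathbb{Q}$-linear span of $1$ and the probabilities that occur
in $\D$. Choose a basis containing $1$. Define a $\mathbb{Q}$-linear map to
$\mathbb{Q}$ that fixes $1$ and sends every other basis element to a nearby
rational, and apply it entrywise. It preserves all rational linear equations.
If the approximations are close enough, it also preserves the finitely many
relevant strict inequalities.
\end{proof}

\begin{lem}\label{lem:limit}
Suppose that, for every pair $j=(\D,n)$ as above, we have a map $\Psi_j$ that
sends each $\mu\in\D$ to a distribution on the same variables, such that:
\begin{enumerate}
\item $\Psi_j(\mu^\alpha)=(\Psi_j\mu)^\alpha$ whenever $\mu,\mu^\alpha\in\D$;
\item $\Psi_j\mu$ is within distance $1/n$ of $R$ whenever $R\in\Gamma$ and
$\mu\in\D\cap R$.
\end{enumerate}
Then there is $\Psi\in\Rd(\Gamma)$ with the following property. For each finite
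$\D_0$ there is a sequence of pairs $j$, with $\D\supseteq\D_0$ and
$n\to\infty$, along which $\Psi_j\to\Psi$ on $\D_0$.
\end{lem}

\begin{proof}
Extend $\Psi_j$ by the identity outside $\D$. The pairs $j$, ordered
componentwise, form a directed set. By compactness, the net $(\Psi_j)$ has a
cluster point $\Psi$ for pointwise convergence. Both conditions pass to the
limit, since relations are closed.
\end{proof}

\subsection{Polynomials on slices}

A \emph{slice} is the set of strings in $\{0,1\}^N$ of a given weight. The next
two lemmas are variants of known facts on designs and polynomials (compare
\cite{GraverJurkat} and \cite{Hegedus}). All polynomials are over $\F_2$.

\begin{lem}\label{lem:degree}
Let $g$ be an $\F_2$-valued function on a slice, and let $t\geq0$. Suppose that
$\sum_{J\subseteq[t]}g(\tau_JY)=0$ whenever $Y$ is in the slice and
$\tau_1,\dots,\tau_t$ are disjoint transpositions, each exchanging a zero and a
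one of $Y$; here $\tau_J=\prod_{i\in J}\tau_i$. Then $g$ agrees on the slice
with a polynomial of degree less than $t$ (the zero polynomial if $t=0$).
\end{lem}

\begin{proof}
We use induction on $N$. The claim is clear if $t=0$ or the weight is $0$. If
the strings have fewer than $t$ zeros, it follows because
$\prod_{a:Y_a=0}(1+y_a)$ is the indicator of $Y$ on the slice.

Otherwise, apply the induction hypothesis to the part $y_N=0$ and subtract the
resulting polynomial. This preserves the assumption, since a monomial of degree
less than $t$ misses one of the $t$ transpositions. Now $g$ vanishes where
$y_N=0$. Given $Y$ with $Y_N=1$ and $t-1$ admissible transpositions that avoid
$N$, there is a spare zero to exchange with position $N$. So the part $y_N=1$
satisfies the assumption with $t-1$. By induction, $g$ is $y_N$ times a
polynomial of degree less than $t-1$.
\end{proof}

\begin{lem}\label{lem:period}
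Let $q$ be a power of two, let $S$ be finite, and let $G:S^N\to\F_2$ be a sum
of functions that each depend on fewer than $q$ coordinates. Let
$(m_a)_{a\in S}$ be positive multiples of $q$ with sum $N$. If $G$ vanishes on
all strings with letter counts $(m_a)$, then it vanishes on every string whose
letter counts are multiples of $q$.
\end{lem}

\begin{proof}
Suppose $G$ vanishes for counts $m$ with $m_a,m_b\geq q$. Let $y$ have $q$ more
letters $a$ and $q$ fewer letters $b$. Choose $2q-1$ positions of $y$ that hold
$a$. For a subset $I$ of them, let $y^I$ have $b$ in the positions of $I$. Then
$G(y^I)$ is a multilinear polynomial of degree less than $q$ in the indicator
vector of $I$. Summed over $|I|=q$, a monomial of degree $d<q$ gives
$\binom{2q-1-d}{q-1}$, which by Lucas' theorem is odd exactly when $d=0$. Hence
$G(y)=\sum_{|I|=q}G(y^I)=0$. Any target vector of multiples of $q$ is reached
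by such steps, always raising a count that is below its target and lowering one
that is above it.
\end{proof}

\subsection{Strings of fixed type}

The \emph{type} of a string is the empirical distribution of its letters, and
the joint type of two strings is defined likewise. Our reduction must meet
thresholds exactly, so it uses strings of fixed type in place of independent
samples. The following lemma compares the two. It is a form of the invariance
principle of Braverman, Khot, Lifshitz and Minzer \cite{BKLM}. We give a direct
proof of the version we need.

Let $\mu$ be an ergodic chain with state set $B$, marginal $\pi$ and operator
$T$. Along a sequence $N\to\infty$, let $\tau\to\mu$ be chains on $B$ with
$N\tau$ integral. Let $\Omega\subseteq B^N$ consist of the strings whose type
is the marginal of $\tau$, with the uniform measure. For a joint type $\sigma$
of two strings in $\Omega$, put $T_\sigma h(z')=\E[h(z)\mid z']$, where
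$(z,z')$ is uniform of type $\sigma$. For $y\sim\pi^{\otimes N}$, let $\hat y$
be a uniformly chosen nearest point of $\Omega$ in Hamming distance. Put
$Jh(y)=\E[h(\hat y)\mid y]$.

We will use repeatedly that a random string, or pair of strings, whose law is
invariant under permuting the positions is uniform given its type. In
particular, $\hat y$ is uniform on $\Omega$.

\begin{lem}\label{lem:invariance}
$\|T_\tau-J^*T^{\otimes N}J\|\to0$ in operator norm on $L^2(\Omega)$.
\end{lem}

\begin{proof}
Draw $(y,y')\sim\mu^{\otimes N}$ and correct both strings independently. The
joint type $\sigma$ of $(\hat y,\hat y')$ tends to $\mu$ in probability, and
$J^*T^{\otimes N}J=\E\,T_\sigma$. So it suffices to show that
$\|T_\sigma-T_\tau\|\to0$ for every sequence of joint types $\sigma\to\mu$.

Let $P_I$ be the orthogonal projection that averages over the permutations of
$I\subseteq[N]$. Let $K_m$ be the mean of $P_I$ over $|I|=m$. It is positive
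semidefinite, and it commutes with all permutations, all $T_\sigma$, and their
adjoints. We need three estimates.

\smallskip
(a) \emph{If $m\geq tl$, then $K_m\preceq K_l^t$.}
Take independent uniform $l$-sets $I_1,\dots,I_t$, and a uniform $m$-set $I$
containing them. Then $\|P_Ih\|^2\leq\|P_{I_t}\cdots P_{I_1}h\|^2$. Take
expectations, using that $K_l^{1/2}$ commutes with every $P_{I_i}$.

\smallskip
(b) \emph{If all entries of $N\rho$ are at least $m$, then
$T_\rho^*T_\rho\preceq K_m$.}
Fix a letter $b$. Choose $z\in\Omega$ and an $m$-set $I$ independently and
uniformly. Then choose $z'$ uniformly among the strings that have joint type
$\rho$ with $z$ and equal $b$ throughout $I$. The pair $(z,z')$ is uniform of
type $\rho$. Given $I$ and $z'$, the law of $z$ is invariant under the
permutations of $I$. Hence $T_\rho h(z')=\E[P_Ih(z)\mid z']$, and Jensen's
inequality gives (b).

\smallskip
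(c) \emph{For some $l=o(N)$ and all large $N$,
$\|(T_\sigma-T_\tau)h\|^2\leq8\langle h,(1-K_l)h\rangle$.}
Take strings $z,z',z''$ such that $(z,z')$ has type $\tau$, $(z'',z')$ has type
$\sigma$, and $z,z''$ differ in $d=o(N)$ positions. Permute the positions at
random. The left side is at most $\E(h(z)-h(z''))^2$. Choose $l=o(N)$ with
$l/(d+1)\to\infty$. The pair $(z,z'')$ can also be sampled as follows. Choose
$z$ and an $l$-set $I$ uniformly, conditioned on every letter occurring at
least $d$ times in $z$ within $I$; this event has probability at least $1/2$.
Then choose $z''$ uniformly, with the required joint type and equal to $z$
outside $I$. Both strings lie in the same orbit of the permutations of $I$, and
each is conditionally uniform on it. Therefore
$\E(h(z)-h(z''))^2\leq8\,\E_I\|h-P_Ih\|^2$, which is (c).

\smallskip
By ergodicity, there are $k$ and $\varepsilon>0$ such that the joint law of the
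ends of a $2k$-step walk of $\mu$ has all entries above $2\varepsilon$. Put
$m=\lfloor\varepsilon N\rfloor$. We have $(T_\sigma^*T_\sigma)^k=\E\,T_\rho$,
where $\rho$ is the joint type of the ends of the corresponding walk on
$\Omega$. By the law of large numbers for sampling without replacement, $\rho$
satisfies the assumption of (b) with probability $1-o(1)$.

Fix $\delta>0$. On the span of the eigenvectors of $K_m$ with eigenvalue below
$\delta$, we get $\|T_\sigma\|^{2k}\leq\sqrt\delta+o(1)$, and the same bound
for $T_\tau$. On its orthogonal complement, (a) gives
$K_l\succeq\delta^{1/t}$ with $t=\lfloor m/l\rfloor\to\infty$, so
$\|T_\sigma-T_\tau\|=o(1)$ there by (c). Now let $\delta\to0$.
\end{proof}

Next, take finitely many ergodic chains, each with approximations $\tau$ as
above. From here on, $\Omega$ denotes the product of their sets of strings, and
$(z,z')$ consists of independent uniform pairs of the types $\tau$. Each
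position $t$ belongs to one of the chains.

\begin{lem}\label{lem:dictator}
Let $0<s<1$ and $r\geq2$. Suppose that each of the chains has $s(\mu)\leq s$,
and that each nonzero $(-s)$-eigenfunction of any of them takes at least $r$
values. For every uniformly bounded sequence of functions
$h:\Omega\to\mathbb{R}$, the following hold:
\begin{enumerate}
\item $\E[h(z)h(z')]+s\,\E[h(z)^2]\geq-o(1)$.
\item If $\E(h(z)-h(z'))^2=o(1)$, then $\Var h=o(1)$.
\item Let $Q$ be a fixed set of at most $r$ reals. Suppose that
$\Pr[h(z)\in Q]\to1$ and that the left side of (1) is $o(1)$. Then
$\Pr[h(z)\neq g(z_t)]=o(1)$ for some position $t$ and some $Q$-valued $g$ in
the $(-s)$-eigenspace of its chain; both may depend on $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma~\ref{lem:invariance} passes to a tensor product with a fixed number of
factors. Let $\mathbf T$ be the operator of the product chain over all
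positions. Put $\bar h=Jh$ and
$D=\|h\|^2-\|\bar h\|^2=\E(h(\hat y)-\bar h(y))^2$. Then
\begin{align*}
\E[h(z)h(z')]+s\,\E[h(z)^2]&=sD+\langle\bar h,(\mathbf T+s)\bar h\rangle+o(1),\\
\tfrac12\E(h(z)-h(z'))^2&=D+\langle\bar h,(1-\mathbf T)\bar h\rangle+o(1).
\end{align*}
Since $\Var h=D+\Var\bar h$, Fact~\ref{fact:product} gives (1) and (2). Under
the assumptions of (3), it also gives $h(\hat y)-S\to0$ in $L^2$, where
$S=\sum_tg_t(y_t)$ is a sum of independent $(-s)$-eigenfunctions. These have
mean zero.

It suffices to prove (3) along a subsequence of any given subsequence. Order
the summands by decreasing norm. We may assume that $\Var S$ converges and
that, for each $i$, the $i$-th summand belongs eventually to a fixed chain and
converges to a function $g^{(i)}$. The summands from the $i$-th on are
uniformly $O(i^{-1/2})$. By the central limit theorem, $S$ converges in law to
an independent sum of the $g^{(i)}$ and a Gaussian of variance
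$\lim\Var S-\sum_i\|g^{(i)}\|^2$. This limit is supported in $Q$, so the
Gaussian has variance zero. Two nonzero $g^{(i)}$ would give at least $2r-1>r$
values, so only $g=g^{(1)}$ can be nonzero. Thus $g$ is $Q$-valued, and
$h(\hat y)-g(y_t)\to0$ in $L^2$ for the position $t$ of the first summand.
Finally, $Q$ is finite, and $\Pr[\hat y_t\neq y_t]=o(1)$ by symmetry.
\end{proof}

\section{Tractable languages}

The algorithm looks for one distribution per constraint, subject to the
following consistency condition.

\begin{defi}
A finite family of distributions $\mu_i\in\Delta(U_i)$, with $V=\bigcup_iU_i$,
is \emph{coherent} if:
\begin{enumerate}
\item[(C1)] the frequency $p_v=p_v(\mu_i)$ is the same for all $i$ with
$v\in U_i$;
\item[(C2)] the affine space
$L=\{x\in\F_2^V: x|_{U_i}\in\aff\mu_i\text{ for all }i\}$ projects onto every
$\aff\mu_i$.
\end{enumerate}
\end{defi}

For (C2), it is enough that every point of every $\supp\mu_i$ extends to $L$.
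In particular, the marginals of a single distribution form a coherent family.

\subsection{Roundings preserve coherence}

\begin{lem}\label{lem:preserve}
If $(\mu_i)$ is a coherent family of rational distributions and $\Phi$ is any
rounding, then $(\Phi\mu_i)$ is coherent.
\end{lem}

\begin{proof}
Condition (C1) is preserved because $\Phi$ commutes with marginals. For (C2),
let $r=\max|U_i|$, let $q\geq r$ be a power of two, and choose $N$ so that all
the numbers $N\mu_i(a)$ are multiples of $q$. A \emph{table} for $\mu_i$ is a
sequence $y$ of $N$ rows from $\{0,1\}^{U_i}$ with type $\mu_i$. Its column
$y_v\in\{0,1\}^N$ has weight $Np_v$.

Take one variable for each string $Y\in\{0,1\}^N$. Let $\delta$ be the
distribution that picks $a\in[N]$ uniformly and gives the variable $Y$ the
value $Y_a$. The points of $\supp\Phi\delta$ are functions
$F:\{0,1\}^N\to\{0,1\}$. For every table $y$ we have $\mu_i=\delta^\alpha$ with
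$\alpha(v)=y_v$, and so
\begin{equation}\label{eq:tables}
\supp\Phi\mu_i=\{(F(y_v))_{v\in U_i}:F\in\supp\Phi\delta\}.
\end{equation}
Fix $F\in\supp\Phi\delta$. For each $v$, we extend $F$ from the slice of weight
$Np_v$ to a function $F_v$ on all strings, in a way that keeps parity equations
valid.

Call $u$ and $v$ \emph{twins} if $p_u=p_v$ and $x_u=x_v$ on $L$, or if
$p_u=1-p_v$ and $x_u\neq x_v$ on $L$. This is an equivalence relation. Choose a
representative $c$ in each class, and let $\epsilon_v$ be the constant value of
$x_v+x_c$ on $L$ for $v$ in that class. Write $Y+1$ for the complement of a
string $Y$. On the slice of weight $Np_c$, define
\[
f_c(Y)=(F(Y),F(Y+1))\in\F_2^2 .
\]
The linear forms $\beta$ on $\F_2^2$ for which $\beta f_c$ agrees on the slice
with a polynomial of degree less than $r$ form a subspace. Using a basis of it,
extend $f_c$ to $\{0,1\}^N$ so that all these $\beta f_c$ are polynomials of
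degree less than $r$. Let $F_v(Y)$ be the first component of $f_c(Y)$ if
$\epsilon_v=0$, and the second component of $f_c(Y+1)$ if $\epsilon_v=1$. Then
$F_v=F$ on the slice of weight $Np_v$.

Let $\sum_{v\in C}x_v=\kappa$ be a parity equation of some $\Phi\mu_i$. For any
sequence $y$ of $N$ rows, put
\[
G(y)=\kappa+\sum_{v\in C}F_v(y_v).
\]
By \eqref{eq:tables}, $G$ vanishes on tables. Divide $[N]$ into blocks of size
$q$. We claim that $G(y)=0$ whenever $y$ is constant on each block and has all
its rows in $\aff\mu_i$.

First let the rows lie in $S=\supp\mu_i$. They extend to $L$, so the string
$Y_c=y_v+\epsilon_v$ depends only on the class $c$ of $v$. Grouping the terms
by class gives, on $S^N$,
\[
G(y)=\kappa+\sum_c\beta_cf_c(Y_c)
\]
for certain linear forms $\beta_c$, where $c$ ranges over the classes that meet
$C$.

We show that each $\beta_cf_c$ has degree less than $r$ on its slice. This is
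clear if the slice is a single string or if $c$ is the only class. Otherwise,
fix a table. For another class $c'$, the strings $Y_c$ and $Y_{c'}$ are neither
equal nor complementary, or the two classes would coincide. As $Y_c$ is not
constant, there are two positions on which $Y_c$ differs and $Y_{c'}$ agrees.
Choose such a transposition for each of the $t<r$ other classes. They can be
chosen disjoint, since every row occurs at least $q$ times. Sum $G$ over the
$2^t$ tables obtained by applying subsets of these transpositions. All terms
cancel except those of $c$, and we get $\sum_J\beta_cf_c(\tau_JY_c)=0$.
Permuting the rows of the table gives the same identity for every string of the
slice and every admissible choice of transpositions. So Lemma~\ref{lem:degree}
applies.

By the choice of the extensions, $G$ is therefore, on $S^N$, a sum of functions
of fewer than $q$ rows each. By Lemma~\ref{lem:period}, it vanishes on the
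block-constant $y\in S^N$. Now regard $G$ as a function of the $N/q$ values of
the blocks, ranging over $\F_2^{U_i}$. It is affine in each of them separately:
each term $F_v(y_v)$ sees only one bit of that value, and every function of one
bit is affine. Enlarging $S$ to $\aff\mu_i$ one block at a time proves the
claim.

Finally, take an index $k$ and a block-constant table $y$ for $\mu_k$. Extend
its rows to points of $L$, treating equal rows alike, and put $x_v=F_v(y_v)$
for all $v\in V$. By the claim, $x$ satisfies every parity equation of every
$\Phi\mu_i$. On $U_k$ it equals $(F(y_v))_v$. By \eqref{eq:tables}, this is an
arbitrary point of $\supp\Phi\mu_k$ as $F$ varies.
\end{proof}

\subsection{From coherent families to joint distributions}

\begin{lem}\label{lem:glue}
Let $\Phi$ be decoupling, and let $(\mu_i)$ be a coherent family with
$\supp\Phi\mu_i\subseteq\supp\mu_i$ for all $i$. Then there is
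$\nu\in\Delta(V)$ with $\nu|_{U_i}=\Phi\mu_i$ for all $i$.
\end{lem}

\begin{proof}
We first extract the randomness that the $\Phi\mu_i$ share. Fix $i$. For each
of the finitely many numbers $p\in\{p_v:v\in V\}$, adjoin to $\mu_i$ an
infinite sequence of independent coins of frequency $p$. Apply $\Phi$ to all
finite subsets of these variables. By Kolmogorov's extension theorem, we obtain
random bits $F_u$, for $u\in U_i$, and $F_{p,1},F_{p,2},\dots$, where $(F_u)_u$
has law $\Phi\mu_i$. Each sequence $(F_{p,n})_n$ is exchangeable, so its
averages converge almost surely to some $b_p$. The law of $\theta=(b_p)_p$ does
not depend on $i$. Write $b_v$ for $b_{p_v}$.

Let $W\subseteq U_i$ and $u\in U_i\setminus W$. Suppose that $W$ is empty, or
that $x_u$ is not a function of $x_W$ under $\mu_i$. By decoupling, we may
treat $x_u$ as one more independent coin. So exchanging $F_u$ with $F_{p_u,n}$
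preserves the joint law of $F_u$, $F_W$ and the sequences. It also leaves
$\theta$ unchanged. Averaging over $n$, we get
\begin{equation}\label{eq:definetti}
\E[F_u\mid F_W,\theta]=b_u .
\end{equation}

Call $W\subseteq U_i$ \emph{free} if $\aff\mu_i$ projects onto $\{0,1\}^W$. For
almost every $\theta$, the conditional law $\nu_{i,\theta}$ of $(F_u)_u$ has
these properties:
\begin{enumerate}
\item[(a)] it is supported in $\supp\mu_i$;
\item[(b)] each variable $v$ has frequency $b_v$;
\item[(c)] the variables of each free set are mutually independent.
\end{enumerate}
Only (c) needs an argument. Let $C$ be a minimal set whose variables are not
mutually independent under $\nu_{i,\theta}$. None of them is constant. Let
$u\in C$. The variables of $C\setminus\{u\}$ are independent, so by (a) they
take all combinations of values under $\mu_i$. Also, $x_u$ is a function of
them under $\mu_i$, since otherwise \eqref{eq:definetti} would make $C$
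independent. Hence $\supp\mu_i|_C$ contains exactly one end of every edge of
the cube $\{0,1\}^C$. It is therefore a parity class, and no free set contains
$C$.

Fix $\theta$ such that (a)--(c) hold for all $i$. Call $v$ \emph{frozen} if
$b_v\in\{0,1\}$, \emph{fair} if $b_v=1/2$, and \emph{biased} otherwise. A
\emph{circuit} is a minimal non-free set $C\subseteq U_i$ with no frozen
variable. The sum $\sum_{v\in C}x_v$ is constant under $\mu_i$, and hence under
$\nu_{i,\theta}$. So $|C|\geq2$. If $C=\{u,v\}$, then $b_u=b_v$ or $b_u=1-b_v$,
according to the value of the sum. If $|C|\geq3$ and $u,v\in C$, condition on
the variables of $C\setminus\{u,v\}$. By (c), this changes neither the
frequency of $u$ nor that of $v$, and both parities of those variables occur.
So $b_u=b_v$ and $b_u=1-b_v$. Thus every circuit is either entirely fair or a
pair of biased variables.

Define $\nu_\theta\in\Delta(V)$ by the following independent choices. Give each
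frozen variable $v$ the value $b_v$. Give the fair variables their values in a
uniform point of $L$. Group the biased variables into classes, putting $u$ and
$v$ together if $b_u=b_v$ and $x_u=x_v$ on $L$, or if $b_u=1-b_v$ and
$x_u\neq x_v$ on $L$. In each class, draw one variable $v$ with frequency
$b_v$, and let the others copy or negate it accordingly.

By (C2), $\nu_\theta|_{U_i}$ satisfies (b) and (c), as well as the parity
equation of every circuit. These properties determine a distribution uniquely:
take a maximal free set of non-frozen variables, and note that every other
non-frozen variable is determined from it by a circuit. Hence
$\nu_\theta|_{U_i}=\nu_{i,\theta}$, and we can take $\nu=\E\,\nu_\theta$.
\end{proof}

\subsection{Main result for tractable languages}

Given an instance, let $U_i$ be the image of $\alpha_i$. A \emph{local
solution} is a family $\mu_i\in\Delta(U_i)$ that satisfies (C1) and has
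$\mu_i^{\alpha_i}\in R_i$ for all $i$. The algorithm starts with
$S_i=\{0,1\}^{U_i}$ and repeats two steps.

\begin{enumerate}
\item By linear programming, look for a local solution with
$\supp\mu_i\subseteq S_i$ for all $i$. If there is none, reject. Otherwise,
compute a rational one with the largest possible supports, by averaging
solutions that maximize the individual entries.
\item Let $L$ be the affine space defined from this family as in (C2). Using
Gaussian elimination, replace each $S_i$ by the set of points of $\supp\mu_i$
that extend to $L$. If now $S_i=\supp\mu_i$ for all $i$, accept.
\end{enumerate}

\begin{thm}\label{th:easy}
If $\Rd(\Gamma)$ contains a decoupling rounding, then this algorithm decides
$\PSAT(\Gamma)$ in polynomial time.
\end{thm}

\begin{proof}
Every round but the last shrinks some $S_i$, so the running time is polynomial.

The algorithm maintains the following invariant: every coherent local solution
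$(\mu_i')$ has $\supp\mu_i'\subseteq S_i$. Indeed, if this holds at the start
of a round, then $\supp\mu_i'\subseteq\supp\mu_i$ by maximality. So the affine
space of $(\mu_i')$ is contained in $L$, and every point of $\supp\mu_i'$
survives step (2). The marginals of a solution form a coherent local solution.
Hence satisfiable instances are accepted.

Conversely, suppose that the algorithm accepts. Its last family $(\mu_i)$ is
rational and coherent. Let $\Phi\in\Rd(\Gamma)$ be decoupling. By
Lemma~\ref{lem:preserve}, $(\Phi\mu_i)$ is a coherent local solution. The
invariant gives $\supp\Phi\mu_i\subseteq S_i=\supp\mu_i$. Now
Lemma~\ref{lem:glue} provides a solution.
\end{proof}

\section{Hard languages}

In this section we show that a negative eigenvalue that no rounding can remove
makes the problem hard.

\begin{thm}\label{th:hard}
Let $\Gamma$ be finite, and let $\mu$ be an ergodic chain on
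$A=\{0,1\}^{U_0}$. Suppose that $s(\Phi\mu)>0$ for every $\Phi\in\Rd(\Gamma)$.
Then, for some $\varepsilon>0$, it is NP-hard to distinguish the satisfiable
instances of $\PSAT(\Gamma)$ from those with no $\varepsilon$-solution.
\end{thm}

The proof occupies the rest of the section. Let $\pi$ be the marginal of $\mu$.

\subsection{An extremal rounding}

By compactness and lower semicontinuity, $s(\Phi\mu)$ attains a minimum $s$ on
$\Rd(\Gamma)$. We have $0<s\leq s(\mu)<1$. If $\Phi$ is a minimizer, then each
connected component of $\Phi\mu$, once normalized, is an ergodic chain with no
eigenvalue below $-s$, and some component has the eigenvalue $-s$. Let
$r(\Phi)$ be the least number of values taken by a nonzero
$(-s)$-eigenfunction of a component. Then $2\leq r(\Phi)\leq|A|$.

Fix a minimizer $\Phi$ for which $r=r(\Phi)$ is \emph{as large as possible}.
The letter $C$ will range over the state sets of the components of $\Phi\mu$.

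We decompose $\Phi$ along these components. For $\nu\in\Delta(U)$, the
distribution $\Phi(\nu\otimes\pi)$ lives on $\{0,1\}^U\times A$. Let $\nu_C$ be
the law of its first part, given that its second part lies in $C$. Put
$w_C=(\Phi\pi)(C)$. Then
\begin{equation}\label{eq:split}
\Phi\nu=\sum_Cw_C\,\nu_C
\qquad\text{and}\qquad
(\nu^\alpha)_C=(\nu_C)^\alpha .
\end{equation}

\begin{lem}\label{lem:component}
The chain $\mu_C$ is the normalized restriction of $\Phi\mu$ to $C\times C$.
\end{lem}

\begin{proof}
Call a coupling $\rho$ of $\pi$ with itself \emph{good} if the two parts of
$\Phi\rho$ lie almost surely in the same component. It suffices to show that
$\pi\otimes\pi$ is good. The coupling $\mu$ is good. If $(X,Z)$ and $(Z,X')$
have good laws, then so does $(X,X')$, as we see by applying $\Phi$ to the
triple. So the $k$-step law of $\mu$ is good. For large $k$, its density with
respect to $\pi\otimes\pi$ is $1+d(x,z)$ with $|d|\leq1/2$. Now take a triple
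with density $1+d(x,z)+d(z,x')$ with respect to $\pi^{\otimes3}$. Both $(X,Z)$
and $(Z,X')$ have the $k$-step law, while $X$ and $X'$ are independent.
\end{proof}

\subsection{The reduction}

Let $H=\{(a,b)\in[3]^2:a\neq b\}$ be the set of proper colourings of an arc.
For a distribution $\rho$ on a finite set $B$, we define three distributions on
maps $H\to B$:
\begin{itemize}
\item under $\rho^{(1)}$, the six values are independent samples of $\rho$;
\item under $\rho^{(2)}$, the value depends only on the first colour, and the
three values are independent samples of $\rho$;
\item under $\rho^{(3)}$, the map is constant, with value drawn from $\rho$.
\end{itemize}
The \emph{lift} $\widetilde\rho$ is the average of the three. Under it, each
single value has law $\rho$. Lifting commutes with maps of the alphabet $B$.

\begin{lem}\label{lem:lift}
The lift of $\mu_C$ is an ergodic chain on $C^H$ with no eigenvalue below $-s$.
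Each of its nonzero $(-s)$-eigenfunctions takes at least $r$ values. If it
takes exactly $r$, then it has the form $z\mapsto g(z(\ell))$ for some
$\ell\in H$ and some nonconstant $g$.
\end{lem}

\begin{proof}
The graph of the lift is that of $\mu_C^{\otimes6}$, so the lift is ergodic.
Its quadratic form $\E[f(z)f(z')]+s\,\E[f(z)^2]$ is the average of three forms,
each nonnegative by Fact~\ref{fact:product}. A $(-s)$-eigenfunction makes all
three vanish. In particular, it is a $(-s)$-eigenfunction of
$\mu_C^{\otimes6}$, and so equals $\sum_\ell g_\ell(z(\ell))$, where each
$g_\ell$ is a $(-s)$-eigenfunction of $\mu_C$. One nonzero term gives at least
$r$ values, and two give at least $2r-1>r$.
\end{proof}

We define one reduction for each pair $j=(\D,n)$. Apply
Lemma~\ref{lem:rational}, with this $n$, to the distributions $\Phi\nu$ and
$\Phi(\nu\otimes\pi)$ for $\nu\in\D$. Conditioning as before, we get rational
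$w_C^\circ$ and $\nu_C^\circ$. They satisfy \eqref{eq:split} with
$(\Phi\nu)^\circ$ in place of $\Phi\nu$. Choose a multiple $N\geq n$ of $3$
such that all the $\frac N3(\nu_C^\circ)^{(i)}$ are integral. A \emph{position}
is a pair $t=(C,k)$ with $k\in[N]$. The positions with a given $C$ form a
\emph{group}.

Let $G$ be a graph, with each edge viewed as two opposite arcs. A \emph{term}
is a pair $\langle e,\phi\rangle$, where $e$ is an arc and $\phi:H\to\{0,1\}$,
taken modulo the equivalence generated by these identifications:
\begin{enumerate}
\item $\langle(u,v),\phi\rangle=\langle(v,u),\phi'\rangle$, where
$\phi'(a,b)=\phi(b,a)$;
\item $\langle e,\phi\rangle=\langle e',\phi\rangle$ if $\phi$ depends only on
the first colour and $e,e'$ have the same tail;
\item $\langle e,\phi\rangle=\langle e',\phi\rangle$ if $\phi$ is constant.
\end{enumerate}
A proper colouring $\chi$ gives $\langle(u,v),\phi\rangle$ the well-defined
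value $\phi(\chi(u),\chi(v))$. The variables of the instance $I_j(G)$ are the
tuples of terms indexed by the positions.

For $\nu\in\D\cap\Delta(U)$, a \emph{$\nu$-sample} is the following random map
$\alpha$ from $U$ to the variables. Choose independent uniform arcs
$\e=(e_t)_t$. Independently, fill each group $C$ with a uniform string whose
type is the lift of $\nu_C^\circ$. This gives maps $z_t:H\to\{0,1\}^U$. Put
\begin{equation}\label{eq:sample}
\alpha(u)=\bigl(\langle e_t,\ z_t(\cdot)_u\rangle\bigr)_t .
\end{equation}
The instance $I_j(G)$ contains the constraint $(R,\alpha)$ for every
$R\in\Gamma$, every $\nu\in\D\cap R$, and every possible $\nu$-sample $\alpha$.
For fixed $j$, it can be built in polynomial time.

\begin{lem}\label{lem:complete}
If $G$ is 3-colourable, then $I_j(G)$ is satisfiable.
\end{lem}

\begin{proof}
Permute the colours of a proper colouring at random. Independently, choose a
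group $C$ with probability $w_C^\circ$, and a uniform position $t$ in it. Give
each variable the value of its $t$-th term. A tuple \eqref{eq:sample} then
receives the value $z_t(\ell)$, where $\ell\in H$ is uniform and independent of
$t$. Its law is $\sum_Cw_C^\circ\nu_C^\circ=(\Phi\nu)^\circ$, which belongs to
$R$ if $\nu$ does.
\end{proof}

\subsection{Recovering a colouring}

By Theorem~\ref{th:pcp} and Lemma~\ref{lem:complete}, the next lemma completes
the proof of Theorem~\ref{th:hard}.

\begin{lem}
There is $j=(\D,n)$ such that $I_j(G)$ has no $(1/n)$-solution for any far
graph $G$.
\end{lem}

\begin{proof}
Suppose that for every $j$ there are a far graph $G_j$ and a $(1/n)$-solution
$\omega_j$ of $I_j(G_j)$. For $\nu\in\D$, put
$\Psi_j\nu=\E_\alpha\,\omega_j^\alpha$, where $\alpha$ is a $\nu$-sample. By
\eqref{eq:split}, a $\nu^\beta$-sample has the same law as $\alpha\circ\beta$.
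Also, the distance to a relation is a convex function. So
Lemma~\ref{lem:limit} gives $\Psi\in\Rd(\Gamma)$ and a sequence of pairs $j$,
with $\mu\in\D$ and $n\to\infty$, along which $\Psi_j\mu\to\Psi\mu$. All limits
below refer to this sequence.

\medskip\noindent\emph{Step 1: dictators.}
We apply Lemma~\ref{lem:dictator} to the lifts of the $\mu_C$, approximated by
the lifts of the $\mu_C^\circ$. Its assumptions hold by Lemma~\ref{lem:lift}.
The string of a $\mu$-sample is precisely the pair $(z,z')$ of that lemma. Let
$\xi$ be an assignment drawn from $\omega_j$. For $z\in\Omega$, let
$F_{\xi,\e}(z)\in A$ be the value under $\xi$ of the tuple \eqref{eq:sample}
defined by $\e$ and $z$. Then $\Psi_j\mu$ is the law of
$(F_{\xi,\e}(z),F_{\xi,\e}(z'))$, where $\xi$, $\e$ and $(z,z')$ are
independent.

Lemma~\ref{lem:dictator} holds for every sequence of functions, so its
estimates are uniform in $(\xi,\e)$. Apply part (1) to $f\circ F_{\xi,\e}$ for
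arbitrary $f:A\to\mathbb{R}$, and average. This gives $s(\Psi\mu)\leq s$, so
$\Psi$ is also a minimizer. By the choice of $\Phi$, some component $C'$ of
$\Psi\mu$ has a nonzero $(-s)$-eigenfunction $f$ whose set of values $Q$ has at
most $r$ elements. Extend $f$ by zero to $A$, and put
$h_{\xi,\e}=f\circ F_{\xi,\e}$.

Under $\Psi\mu$, the two parts lie almost surely both inside or both outside
$C'$. Apply Markov's inequality and part (2) to the indicator of
$F_{\xi,\e}(z)\in C'$. We find that, with probability $1-o(1)$ over $(\xi,\e)$,
this event has probability either $o(1)$ or $1-o(1)$ over $z$. In the first
case, $h_{\xi,\e}$ is close to zero. For the second case, note that the left
side of part (1) for $h_{\xi,\e}$ is always at least $-o(1)$, and has mean
$o(1)$ because $f$ is an eigenfunction. So it is $o(1)$ with probability
$1-o(1)$, and part (3) applies.

Together with Lemma~\ref{lem:lift}, this gives functions $d_{\xi,\e}$ with
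$\Pr[h_{\xi,\e}(z)\neq d_{\xi,\e}(z)]=o(1)$, each of which is either zero or a
\emph{dictator}
\[
z\mapsto g(z_t(\ell)),\qquad g:C\to Q\text{ nonconstant},
\]
where $C$ is the group of $t$. There are finitely many possible $g$. Since
$\E[h_{\xi,\e}(z)^2]$ has a positive limit, the probability that $d_{\xi,\e}$
is a dictator is bounded away from zero. By Markov's inequality, we can fix one
$\xi$ for each $j$ so that both of these statements remain true over $\e$ and
$z$. We now drop $\xi$ from the notation. Let $t(\e)$ and $\ell(\e)$ be the
position and the element of $H$ used by $d_\e$. If $d_\e=0$, put $t(\e)=\bot$
and choose $\ell(\e)$ arbitrarily.

\medskip\noindent\emph{Step 2: two descriptions of the same tuple.}
Let $\pi_C^\circ$ be the marginal of $\mu_C^\circ$. Split each group at random
into three \emph{levels} of size $N/3$. Fill level $i$ with a uniform string of
type $(\pi_C^\circ)^{(i)}$. The resulting $z$ is uniform on $\Omega$. Choose
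$\e$ independently, toss one fair coin, and define $(\e^*,z^*)$ as follows.
\begin{itemize}
\item On level 1, change nothing if the coin shows heads. If it shows tails,
reverse every arc and put $z^*_t(a,b)=z_t(b,a)$.
\item On level 2, keep $z_t$, and draw a fresh arc with the same tail as $e_t$.
\item On level 3, keep $z_t$, and draw a fresh arc.
\end{itemize}
The pairs $(\e,z)$ and $(\e^*,z^*)$ have the same law. By the three
identifications, they define the same tuple of variables. Hence
$d_\e(z)=d_{\e^*}(z^*)$ with probability $1-o(1)$.

Condition on the levels, the coin, $\e$ and $\e^*$. Each side of this equation
is now zero or a nonconstant function of one entry $z_t(\ell)$. Two entries are
identical if they have the same position $t$ and one of the following holds:
$t$ has level 1 and the two elements of $H$ are equal; $t$ has level 2 and they
have the same first colour; or $t$ has level 3. Any other two entries are
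independent up to an error $o(1)$. So the two sides differ with probability
bounded away from zero, unless both are zero or they read identical entries. We
conclude that, with probability $1-o(1)$,
\begin{equation}\label{eq:agree}
t(\e)=t(\e^*),\text{ and if this is not $\bot$, the two dictators read
identical entries.}
\end{equation}

\medskip\noindent\emph{Step 3: the colouring.}
Let $\phi$ be a real function of $\e$, and let $\phi=\sum_S\phi_S$ be its
orthogonal Efron--Stein decomposition over sets $S$ of positions. Given the
levels and the coin, the arcs change independently, by transitions that
preserve the uniform measure. These transitions preserve the decomposition, and
annihilate $\phi_S$ if $S$ meets level 3. Each position has level 3 with
probability $1/3$. Therefore the covariance of $\phi(\e)$ and $\phi(\e^*)$ is
at most $\frac23\Var\phi$. Summing over the indicators of the values of an
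arbitrary function $\psi$, we get
\begin{equation}\label{eq:poincare}
\Pr[\psi(\e)\neq\psi(\e^*)]\geq\tfrac13\bigl(1-\max_v\Pr[\psi(\e)=v]\bigr).
\end{equation}

By \eqref{eq:agree} and \eqref{eq:poincare}, $t(\e)$ takes a single value $t$
with probability $1-o(1)$. This value is not $\bot$, because dictators have
probability bounded away from zero. We now use \eqref{eq:agree} conditioned on
three events of constant probability.

First, condition on heads and on $t$ having level 1. Then $e_t^*=e_t$, and
$\ell(\e)=\ell(\e^*)$ with probability $1-o(1)$. Every other position still has
level 3 with probability at least $1/3$, so \eqref{eq:poincare} holds for each
fixed value of $e_t$. Hence there is a map $\ell_0$ from arcs to $H$ such that
$\ell(\e)=\ell_0(e_t)$ with probability $1-o(1)$.

Second, condition on $t$ having level 2. We see that a random arc and a fresh
arc with the same tail receive the same first colour from $\ell_0$, with
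probability $1-o(1)$. Let $\chi(u)$ be the most frequent first colour on the
arcs that leave $u$. Then $\ell_0(u,v)$ has first colour $\chi(u)$ for all but
a fraction $o(1)$ of the arcs.

Third, condition on tails and on $t$ having level 1. We see that $\ell_0(v,u)$
is the reverse of $\ell_0(u,v)$ for all but a fraction $o(1)$ of the arcs.

Thus $(\chi(u),\chi(v))=\ell_0(u,v)\in H$ for all but a fraction $o(1)$ of the
arcs. This contradicts the assumption that $G_j$ is far.
\end{proof}

\section{The dichotomy}

\subsection{Characterization for all languages}

\begin{thm}\label{th:main}
For every language $\Gamma$, the following are equivalent:
\begin{enumerate}
\item some forgetful rounding preserves $\Gamma$;
\item for every ergodic chain $\mu$ on Boolean tuples, some
$\Phi\in\Rd(\Gamma)$ has $s(\Phi\mu)=0$;
\item some decoupling rounding preserves $\Gamma$.
\end{enumerate}
If these conditions hold, then $\PSAT(\Gamma)$ is in P. Otherwise, it is
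NP-complete, and there are a finite $\Gamma_0\subseteq\Gamma$ and
$\varepsilon>0$ such that it is NP-hard to distinguish the satisfiable
instances of $\PSAT(\Gamma_0)$ from those with no $\varepsilon$-solution.
\end{thm}

\begin{proof}
(1)${}\Rightarrow{}$(2).
Let $\Phi$ be forgetful, and let $\mu$ be ergodic with marginal $\pi$. If
$\aff\mu$ contains $(a,b)$, $(a',b)$ and $(a',b')$, then it contains their sum
$(a,b')$. So it contains the two ends of every walk of odd length, that is,
every pair of states. Hence $\Phi\mu=\Phi(\pi\otimes\pi)$. This is the law of
the first two terms of the exchangeable sequence $(X_1,\dots,X_n)$ with law
$\Phi(\pi^{\otimes n})$. Expanding $\E(\sum_if(X_i))^2\geq0$ and letting
$n\to\infty$ gives $\E[f(X_1)f(X_2)]\geq0$.

(2)${}\Rightarrow{}$(3).
A finite product of ergodic chains is ergodic, so a single rounding serves for
any finite list of chains in (2). By compactness, a single
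$\Phi\in\Rd(\Gamma)$ serves for all of them. We show that it is decoupling.

Let $X$ be a random tuple, and let $Y$ be a random bit that is not a function
of $X$. Take two copies $(X,Y_1')$ and $(X',Y_1)$ of this pair and two copies
$Y_2,Y_2'$ of $Y$, all four independent. Then $(X,Y_1,Y_2)$ and
$(X',Y_1',Y_2')$ form a chain. Some value $a$ of $X$ is compatible with both
values of $Y$. The states that begin with $a$ are pairwise adjacent and have
loops, and every state is adjacent to one of them. So the chain is ergodic.

Apply $\Phi$, and mark the resulting variables with hats. The bilinear form of
the new chain is positive semidefinite. The four bits $Y_1,Y_2,Y_1',Y_2'$ are
independent and identically distributed, so their images are exchangeable.
Hence $\E[(\hat Y_1-\hat Y_2)(\hat Y_1'-\hat Y_2')]=0$. By the Cauchy--Schwarz
inequality for the form, $\E[f(\hat X)(\hat Y_1'-\hat Y_2')]=0$ for every $f$.
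So $(\hat X,\hat Y_1')$ and $(\hat X,\hat Y_2')$ have the same law, which is
the decoupling identity.

(3)${}\Rightarrow{}$(1).
Forgetfulness is a closed condition, so by compactness we may assume that
$\Gamma$ is finite. Let $\Phi\in\Rd(\Gamma)$ be decoupling. Given $j=(\D,n)$,
take the approximations of Lemma~\ref{lem:rational}. By averaging finitely many
roundings, choose $\Lambda\in\Rd(\Gamma)$ such that
$\supp\Lambda\mu^\circ\supseteq\supp\Lambda'\mu^\circ$ for all $\mu\in\D$ and
all $\Lambda'\in\Rd(\Gamma)$. Put $\Psi_j\mu=\Phi\Lambda\mu^\circ$.

Suppose that $\mu,\nu\in\D$ have the same variables, frequencies and affine
hull. Then $(\mu^\circ,\nu^\circ)$ is a rational coherent family. By
Lemma~\ref{lem:preserve}, $(\Lambda\mu^\circ,\Lambda\nu^\circ)$ is coherent. By
the choice of $\Lambda$, Lemma~\ref{lem:glue} applies to it, and yields
$\Psi_j\mu=\Psi_j\nu$. So the rounding $\Psi$ of Lemma~\ref{lem:limit} is
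forgetful.

If the conditions hold, Theorem~\ref{th:easy} applies. If they fail, then by
compactness (1) fails for some finite $\Gamma_0\subseteq\Gamma$. So does (2),
and Theorem~\ref{th:hard} applies to $\Gamma_0$.
\end{proof}

A \emph{strict conclusion} over $\Gamma'$ is the negation of a constraint over
$\Gamma'$. An example is ``if $X$ has probability at least $\sigma$, then
$X\to Y$ has confidence above $\g'$''.

\begin{cor}\label{cor:entail}
Let $\Gamma$ and $\Gamma'$ be languages. Consider the problem of deciding
whether given premises over $\Gamma$ entail a given disjunction of strict
conclusions over $\Gamma'$. It is in P if a forgetful rounding preserves
$\Gamma\cup\Gamma'$, and coNP-complete otherwise.
\end{cor}

\begin{proof}
This problem is the complement of $\PSAT(\Gamma\cup\Gamma')$.
\end{proof}

\subsection{Some examples}

Theorem~\ref{th:main} turns the design of an algorithm or of a reduction into a
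calculation with a few variables. We will use one consequence of the proof of
(1)${}\Rightarrow{}$(2): any rounding maps two independent bits of equal
frequency to a pair with
\begin{equation}\label{eq:positive}
\Pr[x\wedge y]\geq\Pr[x]^2 .
\end{equation}

\begin{exa}
Each of Schaefer's six tractable classes has a simple forgetful rounding. For
the two trivial classes, set all variables to $0$, or all to $1$. For Horn
clauses, set a variable to $1$ exactly when its frequency is $1$; dual Horn
clauses are symmetric. For parity equations, take the uniform distribution on
$\aff\mu$. For clauses with two literals, give each variable its more likely
value. Those of frequency $1/2$ receive independent fair coins, subject to the
equalities and disequalities that hold almost surely.
\end{exa}

\begin{exa}
Draw one uniform $\zeta\in(0,1)$, and set $x_v=1$ when $\zeta\leq p_v$. This
familiar rounding is forgetful. It keeps all frequencies, and does not decrease
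the probability of any conjunction of variables. So the following can be
combined in polynomial time, at any bounded arity: partial implications with at
most one variable in the antecedent, each with its own threshold; lower bounds
on the probabilities of conjunctions; and arbitrary linear constraints on
frequencies.

In contrast, fix rationals $0<\g'<\g<1$ and $0<\sigma\leq1/2$. Allow premises
``$x\to y$ has confidence at least $\g$'', and exceptions ``$x$ has frequency
at least $\sigma$ and $x\to y$ has confidence at most $\g'$''. Each of these
two relations contains a distribution of full support with both frequencies
$1/2$. A forgetful rounding would send the two distributions to the same point,
but the relations are disjoint. So this language is NP-complete.
\end{exa}

\begin{exa}
We return to Example~\ref{exa:golden}. Let $g=(\sqrt5-1)/2$, so that $g^2=1-g$.
For $1/2<\g<g$, we use the biases behind the bound of Lieberherr and Specker
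\cite{LieberherrSpecker}. Give each variable a coin of frequency $g$, $1/2$ or
$1-g$, according as its frequency is above, equal to or below $1/2$. The coins
are independent, except that almost surely equal variables share one. A clause
that involves two coins fails with probability at most $g^2=1-g$. A clause that
involves only one is a tautology or amounts to a single literal; that literal
had probability above $1/2$, and now has probability $g$. So this forgetful
rounding preserves the language. For $\g\leq1/2$, fair coins suffice.

Now let $g<\g<1$, and suppose that a forgetful $\Phi$ preserves the language.
Recall that any three points of $\{0,1\}^2$ have the whole plane as their
affine hull.

If $\g\leq2/3$, take frequencies $\g,\g$ and give $00$ probability zero. This
distribution meets the threshold for $x$, for $y$ and for
$\neg x\vee\neg y$. It has the same image as two independent bits of frequency
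$\g$. So \eqref{eq:positive} gives $\g^2\leq1-\g$, which is false.

If $2/3<\g\leq3/4$, take frequencies $\g,1/2$ and give $00$ probability zero.
This meets the threshold for $x$ and for $\neg x\vee\neg y$. Negating $y$ gives
a distribution with the same image that meets it for $\neg x\vee y$. The common
image has $\g\leq\Pr[x]\leq2(1-\g)$, which is false.

If $3/4<\g<1$, take frequencies $1/2,1/2$, once with $\Pr[x=y]=2(1-\g)$ and
once with $\Pr[x\neq y]=2(1-\g)$. The common image meets the threshold for all
four clauses on $x$ and $y$. So $1\leq4(1-\g)$, which is false.

Finally, $\g=1$ is 3-SAT. Hence the complexity changes exactly at $g$.
\end{exa}

\section{Closing remarks}\label{sec:closing}

Unless P${}={}$NP, a fragment of probabilistic satisfiability with non-strict
rational bounds is tractable exactly when local linear programming and parity
reasoning suffice to solve it. In particular, stronger methods, such as
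semidefinite programming or separation oracles for the exponential linear
program, give no further tractable languages.

Strict constraints remain to be classified. They are needed to express that a
non-strict conclusion fails, as in the entailment problem of \cite{ABP}. Our
compactness arguments use that relations are closed, and a counterexample to an
entailment may violate the conclusion by a margin that shrinks with the size of
the instance. Nonlinear measures, such as lift, are also outside our setting.

The proof of Theorem~\ref{th:hard} makes no use of the variables being Boolean,
whereas Lemmas~\ref{lem:preserve} and~\ref{lem:glue} do. It is natural to
conjecture that condition (2) of Theorem~\ref{th:main} implies tractability
over every finite domain. This would extend the theorem of Bulatov and Zhuk.

Two further questions concern effectiveness. We do not know whether the
existence of a forgetful rounding is decidable for a given finite language.
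Also, the algorithm decides satisfiability without computing the rounding, and
we do not know whether a satisfying dataset can be produced in polynomial time
in every tractable case.

\end{document}
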